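\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[mathscr]{euscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\DG}{\mathrm{DG}}
\newcommand{\SG}{\mathrm{S}}
\newcommand{\FS}{\mathrm{FS}}
\newcommand{\fld}{\operatorname{fld}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Due}{\operatorname{Due}}
\newcommand{\w}{\mathfrak w}
\newcommand{\M}{\mathfrak M}
\newcommand{\N}{\mathfrak N}
\newcommand{\LL}{\mathscr L}
\newcommand{\rest}{{\restriction}}

\begin{document}

\title{On the height parameter in Shelah's infinitary logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

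\begin{abstract}
V\"a\"an\"anen and Veli\v{c}kovi\'c added a height parameter $\alpha$ to the game defining Shelah's logic $\mathbb L^1_\kappa$. They showed that it can be reduced to $\omega$ at the cost of larger moves and a longer clock. We prove such a reduction for all $\alpha$, with moves of the least possible size, and we find the least cardinal clock under GCH. We then determine exactly when their logics $\LL^1_{\kappa,\alpha}$ all coincide with $\mathbb L^1_\kappa$. For $\kappa>2^{\aleph_0}$ this happens if and only if $\kappa$ is a strong limit cardinal. If $\kappa$ is the successor of a regular uncountable cardinal, the logics form a proper hierarchy.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Lindstr\"om's characterization of first order logic \cite{Li} started a long search for stronger logics that can be described by their model theoretic properties alone. Among infinitary logics the search succeeded with Shelah's $\mathbb L^1_\kappa$ \cite{Sh}, which for $\kappa=\beth_\kappa$ has both a Lindstr\"om theorem and Craig interpolation. This logic is given by a game. Adam plays subsets of two structures, of size at most $\theta$, while counting down from an ordinal $\beta$. Eve builds a partial isomorphism, but she need not answer at once. She assigns to each element a natural number, its \emph{height}, and promises to match the element within that many rounds. We call $\theta$ the \emph{width} of the game and $\beta$ its \emph{clock}. For related logics which do have a syntax, see \cite{DV,KVV}.

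V\"a\"an\"anen and Veli\v{c}kovi\'c \cite{VV} allowed the heights to be ordinals below a given $\alpha$. This leads to logics $\LL^1_{\kappa,\alpha}$, with $\LL^1_{\kappa,\omega}=\mathbb L^1_\kappa$. Let $E^\beta_{\theta,\alpha}$ be the relation that holds between two structures if Eve wins this game. Their Main Theorem \cite[Theorem 3.14]{VV} states that, for $\alpha<(2^\theta)^+$ and limit $\beta$,
\[
E^{\Gamma}_{2^\theta,\alpha}\ \Longrightarrow\ E^\beta_{\theta,\omega}.
\]
The proof applies a partition theorem of Komj\'ath and Shelah \cite{KS} once in every round. Accordingly, $\Gamma$ is obtained by iterating the operation $\gamma\mapsto(\gamma^{|\alpha|^\theta})^{++}$ a total of $\beta$ times, and is at least $\aleph_\beta$. They conclude that $\LL^1_{\kappa,\alpha}\equiv\mathbb L^1_\kappa$ when $\kappa=\beth_\kappa$ and $\omega\le\alpha<\kappa$, and they ask whether $\alpha$ gives a proper hierarchy in general. We are not aware of any later improvement of these results.

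It turns out that the reduction is governed by a cardinal $\w(\theta)\le2^\theta$, the cofinality of a natural preorder on the countable partitions of $\theta$. It equals $2^\theta$ when $\theta^{\aleph_0}=\theta$. Our Main Theorem (Theorem~\ref{main}) says that for \emph{all} infinite $\alpha$ and \emph{all} $\beta$,
\[
E^{\Gamma}_{\w(\theta),\alpha}\ \Longrightarrow\ E^\beta_{\theta,\omega}
\qquad\text{for some }\Gamma<\bigl(|\alpha+\beta|^{\w(\theta)}\bigr)^+ .
\]
For uncountable $\theta$ the width $\w(\theta)$ is optimal in ZFC. No smaller width suffices, with any clock, even for $\alpha=\omega\cdot2$ and countable $\beta$ (Theorem~\ref{width}). As for the clock, if $\theta^{\aleph_0}=\theta$ then $(2^\theta)^+$ does not suffice, with any width, for the same $\alpha$ and $\beta$ (Theorem~\ref{clock}). Under GCH we compute the least cardinal clock that works for all $\alpha,\beta<\nu^+$, for every $\nu>\theta$ (Theorem~\ref{gch}). We do not determine the least ordinal clock.

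These bounds settle when the height parameter matters. For an uncountable cardinal $\kappa$, the logics $\LL^1_{\kappa,\alpha}$ with $\omega\le\alpha<\kappa$ are all equivalent if and only if $\w(\theta)<\kappa$ for all infinite $\theta<\kappa$. Above the continuum, this says that $\kappa$ is a strong limit (Theorem~\ref{collapse}). If $\kappa=\theta^+$ and $\omega\le\alpha<\cof(\theta)$, then $\LL^1_{\kappa,\alpha+\omega}$ is strictly weaker than $\LL^1_{\kappa,\alpha}$ (Theorem~\ref{hierarchy}). This answers Problem (6) of \cite{VV}. We also answer the second question of their Problem (3).

The upper bound comes from making all the reductions at once and bounding the rank of a single well-founded tree. Arguments of this kind go back to the computation of well-ordering numbers of infinitary logics, see \cite{BK}, and Shelah uses one in \cite{Sh} to prove the undefinability of well-order. The lower bounds use systems of linear equations in the manner of Cai, F\"urer and Immerman \cite{CFI}. Affine Boolean groups were used for infinite games in \cite{SVV}, among other places.

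Section 2 recalls the game and the logics. In Section 3 we introduce $\w(\theta)$ and prove the Main Theorem. Section 4 contains the examples which give the lower bounds. In Section 5 we apply the results to the logics, and Section 6 lists some questions that remain.

\section{Preliminaries}

Throughout, $\theta$ and $\lambda$ are infinite cardinals and $\alpha$ is an infinite ordinal. Let $\M_0$ and $\M_1$ be structures in the same vocabulary, with disjoint universes $M_0$ and $M_1$. A \emph{partial isomorphism} is an injective partial map $g$ from $M_0$ to $M_1$ preserving atomic formulas and their negations. We write $\fld(g)$ for the union of its domain and range.

\begin{definition}[\cite{VV}]
A \emph{position} of the game $\DG^\beta_{\theta,\alpha}(\M_0,\M_1)$ is a tuple $(\gamma,A,g,h)$, where $\gamma\le\beta$ is its \emph{rank}, $A\subseteq M_0\cup M_1$ has size at most $\theta$, $g$ is a partial isomorphism, $h:A\to\alpha$ is the \emph{height function}, and $h^{-1}(0)\subseteq\fld(g)\subseteq A$. The game starts at $(\beta,\emptyset,\emptyset,\emptyset)$. In the position $(\gamma,A,g,h)$, Adam plays an ordinal $\gamma'<\gamma$ and a set $B\subseteq M_0\cup M_1$ of size at most $\theta$. Eve replies with a position $(\gamma',A',g',h')$ such that
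\begin{enumerate}
\item $A\cup B\subseteq A'$ and $g\subseteq g'$,
\item for each $a\in A$, either $h'(a)<h(a)$ or $h'(a)=h(a)=0$.
\end{enumerate}
A player who cannot move loses. In the game $\DG_{\theta,\alpha}(\M_0,\M_1)$ there are no ranks, and Eve wins if she lasts $\omega$ rounds.
\end{definition}

We number the rounds from $0$. A player \emph{wins a game} if he or she has a winning strategy in it, and all these games are determined. We write $E^\beta_{\theta,\alpha}(\M_0,\M_1)$ if Eve wins $\DG^\beta_{\theta,\alpha}(\M_0,\M_1)$, and $\equiv^\beta_{\theta,\alpha}$ for the transitive closure of this relation. We use two elementary facts \cite[Propositions 3.5 and 3.7]{VV}. First, a game which Eve wins remains a win for her if we decrease $\beta$ or $\theta$, or increase $\alpha$. Second, Eve wins $\DG_{\theta,\alpha}(\M_0,\M_1)$ if and only if $E^\beta_{\theta,\alpha}(\M_0,\M_1)$ holds for every $\beta$.

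A sentence of $\LL^1_{\kappa,\alpha}$ is a class of structures in a vocabulary of size at most $\theta$ which is closed under $\equiv^\beta_{\theta,\alpha}$, for some $\theta,\beta<\kappa$. A structure satisfies the sentence if its reduct belongs to the class. Logics are compared by expressive power. Thus $\alpha\le\alpha'$ implies $\LL^1_{\kappa,\alpha'}\le\LL^1_{\kappa,\alpha}$.

Suppose the current rank is at least $\gamma+\alpha\cdot2$. Then Adam can \emph{force} any given element, that is, bring its height to $0$, while keeping the rank at least $\gamma$. He plays the element with the ordinal $\gamma+\alpha$, and then plays $\gamma+\xi$ as long as its height $\xi$ is positive. Alternatively he can \emph{wait} for any given finite number of rounds, again keeping the rank at least $\gamma$. We call either manoeuvre a \emph{step}. From a rank $\ge\gamma+\alpha\cdot\omega$ he can make any prescribed finite number of steps and keep the rank at least $\gamma$. In particular, if $\beta\ge\alpha\cdot\omega$ and $E^\beta_{\theta,\alpha}(\M_0,\M_1)$, then Eve wins the ordinary Ehrenfeucht--Fra\"iss\'e games of finite length. So the two structures satisfy the same $\LL_{\infty,\omega}$-sentences of finite quantifier rank.

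Adding an integer to $\alpha$ makes little difference.

\begin{lemma}\label{finite}
If $\alpha$ is a limit ordinal and $n<\omega$, then $E^{(n+1)\cdot\beta}_{\theta,\alpha+n}$ implies $E^\beta_{\theta,\alpha}$.
\end{lemma}

\begin{proof}
When Adam plays $(\gamma,B)$ in the second game, Eve simulates $n+1$ rounds of the first. In these rounds the set is $B$ and the ranks are $(n+1)\cdot\gamma+n,\dots,(n+1)\cdot\gamma$. Afterwards every element played by Adam so far has height below $\alpha$. She replies with the current partial isomorphism $g$. She gives height $0$ to the elements of $\fld(g)$, and their current heights to the other elements that Adam has played.
\end{proof}

A \emph{tree} is a nonempty set of finite sequences closed under initial segments. If $T$ has no infinite branch, $\rk(T)$ denotes the rank of the empty sequence in $T$. If moreover $|T|\le\chi$ for an infinite cardinal $\chi$, then $\rk(T)<\chi^+$. A map from $T$ to $T'$ preserving proper extension shows that $\rk(T)\le\rk(T')$. The tree $\FS(\Gamma)$ of finite decreasing sequences of ordinals below $\Gamma$ has rank $\Gamma$.

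\section{Reducing the height}

\subsection{Countable partitions}

A height function with values in $\omega$ is a countable partition together with a schedule for matching its pieces. Only the partition will be relevant.

\begin{definition}
For $h,d:\theta\to\omega$ we write $h\preceq d$ if $h$ is bounded on $d^{-1}(k)$, for every $k$. A family $D\subseteq{}^\theta\omega$ is \emph{cofinal} if for every $h:\theta\to\omega$ there is $d\in D$ with $h\preceq d$. We let $\w(\theta)$ be the least cardinal $\lambda\ge\theta$ such that there is a cofinal family of size at most $\lambda$.
\end{definition}

We use the same terms for functions on any set. Restricting a cofinal family to a subset gives a cofinal family, so $\w$ is monotone. Part (2) below adapts a known argument for pointwise domination, see \cite[\S2]{Ha}.

\begin{lemma}\label{w}
\begin{enumerate}
\item $\w(\aleph_0)=\aleph_0$. If $\theta$ is uncountable, then $\theta<\w(\theta)\le2^\theta$, and no family of size less than $\w(\theta)$ is cofinal.
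\item If $\theta^{\aleph_0}=\theta$, there are functions $h_j:\theta\to\omega$, for $j<2^\theta$, such that $\{j:h_j\preceq d\}$ is finite for every $d:\theta\to\omega$. Hence $\w(\theta)=2^\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) On $\omega$ the identity alone is cofinal. Suppose $\theta$ is uncountable and functions $d_j$, for $j<\theta$, are given. Split $\theta$ into uncountable sets $B_j$, for $j<\theta$. Each $d_j$ is constant on an infinite subset of $B_j$. If $h$ is unbounded on each of these subsets, then $h\not\preceq d_j$ for all $j$. So every cofinal family has size greater than $\theta$.

(2) By a theorem of Engelking and Kar{\l}owicz \cite{EK}, there are $h_j:\theta\to\omega$, for $j<2^\theta$, with the following property. For any distinct $j_0,j_1,\dots$ and any integers $n_0,n_1,\dots$ there is $\xi$ with $h_{j_k}(\xi)=n_k$ for all $k$. Suppose $h_{j_k}\preceq d$ for all $k$, where the $j_k$ are distinct. Let $n_k$ be greater than all values of $h_{j_k}$ on $d^{-1}(k)$, and take $\xi$ as above. Then $k=d(\xi)$ gives a contradiction.
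\end{proof}

\subsection{A boundedness lemma}

Let $\lambda\le\nu$ be infinite cardinals, and let $T$ be a tree of finite sequences of functions from $\lambda$ to $\nu$. We say that $T$ is \emph{closed} if it contains every sequence which, on each finite subset of $\lambda$, agrees with some member of $T$ of the same length. If $T$ has no infinite branch, then clearly $\rk(T)<(\nu^\lambda)^+$. For closed trees one can sometimes do better.

\begin{definition}
Let $\chi$ be an infinite cardinal. A \emph{$\chi$-coding} of ${}^\lambda\nu$ assigns to every $f:\lambda\to\nu$ a code $\bar f\in{}^\omega\chi$, so that the following holds. Whenever the codes of $f_0,f_1,\dots$ converge, that is, are eventually constant in each coordinate, the set $\{f_n(x):n<\omega\}$ is finite for every $x<\lambda$.
\end{definition}

This is a combinatorial form of the notion of $K$-determination from topology, see \cite{CMO}.

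\begin{lemma}\label{codings}
There is a $\chi$-coding of ${}^\lambda\nu$ in each of the following cases:
\begin{enumerate}
\item $\chi=\nu^\lambda$;
\item $\chi=\w(\w(\nu))$;
\item $\chi=\nu$, provided that $\cof(\nu)=\omega$ and $\mu^\lambda\le\nu$ for all $\mu<\nu$.
\end{enumerate}
In case (2) all terms of a code, except the first, can be taken to be integers.
\end{lemma}

\begin{proof}
(1) Code $f$ by the constant sequence with value $f$.

(2) Let $D$ be a cofinal family on $\nu$ of size at most $\w(\nu)$. Let $D'$ be a cofinal family on $\lambda\times D$ of size at most $\chi$. Given $f$, choose $d\in D'$ such that the function $(x,e)\mapsto e(f(x))$ is $\preceq d$. Let $m_k$ bound this function on $d^{-1}(k)$, and code $f$ by $(d,m_0,m_1,\dots)$.

Suppose the codes of the $f_n$ converge to $(d,m_0,m_1,\dots)$, and $X=\{f_n(x):n<\omega\}$ is infinite. Take $h:\nu\to\omega$ unbounded on $X$ and $e\in D$ with $h\preceq e$. Then $e$ is unbounded on $X$ as well. But $e(f_n(x))\le m_{d(x,e)}$ for all large $n$, a contradiction.

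(3) Let $(\nu_k)_k$ be an increasing sequence of cardinals with supremum $\nu$. The first term of $\bar f$ is the function $x\mapsto\min\{k:f(x)<\nu_k\}$. The remaining terms are the functions $\min(f,\nu_k)$, for $k<\omega$. There are at most $\nu$ possibilities for each term. If the codes of the $f_n$ converge, then $f_n(x)$ is eventually constant for each $x$.
\end{proof}

The next proof follows that of the Kunen--Martin theorem, see \cite[\S31]{Ke}.

\begin{lemma}[The Boundedness Lemma]\label{bounded}
Suppose ${}^\lambda\nu$ has a $\chi$-coding. If $T$ is a closed tree on ${}^\lambda\nu$ with no infinite branch, then $\rk(T)<\chi^+$.
\end{lemma}

\begin{proof}
For $t=(f_0,\dots,f_{n-1})\in T$, let $t^*$ be the matrix $(\bar f_j(k))_{j,k<n}$. These matrices, ordered by extension, form a tree $T^*$ of size at most $\chi$. The map $t\mapsto t^*$ preserves proper extension, so it suffices to show that $T^*$ has no infinite branch.

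Otherwise there are $t_n=(f^n_0,\dots,f^n_{n-1})\in T$ such that $t^*_{n+1}$ extends $t_n^*$ for all $n$. For each $j$, the codes of the functions $f^n_j$, $n>j$, converge. Hence $\{f^n_j(x):n>j\}$ is finite for every $x$. Fix a nonprincipal ultrafilter on $\omega$, and let $f_j(x)$ be the value taken by $f_j^n(x)$ for almost all $n$. On any finite subset of $\lambda$, the sequence $(f_0,\dots,f_{m-1})$ agrees with $t_n\rest m$ for almost all $n$. Since $T$ is closed, $(f_j)_j$ is an infinite branch of $T$, a contradiction.
\end{proof}

\subsection{The Main Theorem}

\begin{theorem}\label{main}
Let $\theta$ be an infinite cardinal and $\lambda=\w(\theta)$. Let $\alpha\ge\omega$ and $\beta$ be ordinals. There is an ordinal
\[
\Gamma<\bigl(|\alpha+\beta|^{\lambda}\bigr)^+
\]
such that, for any $\M_0$ and $\M_1$, if Eve wins $\DG^\Gamma_{\lambda,\alpha}(\M_0,\M_1)$ then she wins $\DG^\beta_{\theta,\omega}(\M_0,\M_1)$. Moreover, $\Gamma<\chi^+$ whenever ${}^\lambda\nu$ has a $\chi$-coding for some cardinal $\nu\ge|\alpha+\beta|+\lambda$.
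\end{theorem}

\begin{proof}
As in \cite{VV}, we call the two games the \emph{big} and the \emph{small} game. The plan is to let Adam run, inside the big game, one copy of the small game for every way in which Eve might choose her heights from a cofinal family. We first define a tree which keeps track of the ordinals that appear in this process. It does not depend on the structures.

Fix a cofinal family $D\subseteq{}^\theta\omega$ of size at most $\lambda$, and let $U$ be the set of finite sequences from $D$. For $v=(d_0,\dots,d_k)\in U$ let
\[
\Due(v)=\{(j,\xi): j\le k,\ \xi<\theta,\ d_j(\xi)\le k-j\}.
\]
A \emph{record} is a triple of functions
\[
r:U\to\beta\cup\{*\},\qquad H:U\times\theta\to\alpha,\qquad w:U\to\omega\times\theta .
\]
Given a sequence of records $(r_n,H_n,w_n)_n$, we say that $u\in U$ is \emph{open at $n$} if $r_n(u)\ne*$. Let $T$ be the tree of finite sequences of records which satisfy the following, whenever the indices are in range.
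\begin{enumerate}
\item[(T1)] The empty sequence is open at every $n$. If $u^\frown d$ is open at $n$, then so is $u$, and $r_n(u^\frown d)<r_n(u)$.
\item[(T2)] If $u$ is open at $n$, then $r_{n+1}(u)=r_n(u)$, and for each $\xi$ either $H_{n+1}(u,\xi)<H_n(u,\xi)$ or both are $0$.
\item[(T3)] If $u$ is open at $n$ and $v=u^\frown d$ is not open at $n+1$, then $w_{n+1}(v)$ is a pair $(j,\xi)\in\Due(v)$ with $H_n(v\rest j,\xi)>0$.
\end{enumerate}

\begin{claim}
$T$ has no infinite branch.
\end{claim}

\begin{proof}
Suppose $(r_n,H_n,w_n)_{n<\omega}$ is a branch. We choose $d_0,d_1,\dots$ in $D$ so that each $u_k=(d_0,\dots,d_{k-1})$ is open at some $n_k$. By (T1) this holds for $k=0$. Suppose $u_k$ is open at $n_k$. By (T2), for each $\xi$ there is $t_k(\xi)\ge n_k$ such that $H_n(u_k,\xi)=0$ for all $n\ge t_k(\xi)$. Choose $d_k\in D$ with $t_k\preceq d_k$.

Since $t_j\preceq d_j$ for all $j\le k$, the set $\{t_j(\xi):(j,\xi)\in\Due(u_{k+1})\}$ is bounded by some $n\ge n_k$. Thus $H_n(u_j,\xi)=0$ for all $(j,\xi)\in\Due(u_{k+1})$. By (T3), $u_{k+1}$ is open at $n+1$. This completes the construction. By (T1) and (T2) the ordinals $r_{n_k}(u_k)$ are strictly decreasing, a contradiction.
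\end{proof}

Let $\Gamma=\rk(T)+1$. If $\nu\ge|\alpha+\beta|+\lambda$, we may regard records as elements of ${}^\lambda\nu$. A failure of (T1)--(T3) is witnessed by finitely many values of the functions, so $T$ is closed. The bounds on $\Gamma$ now follow from Lemmas~\ref{codings}(1) and~\ref{bounded}, since $(|\alpha+\beta|+\lambda)^\lambda=|\alpha+\beta|^\lambda$.

Suppose towards a contradiction that Adam has a winning strategy $\sigma$ in the small game and Eve has a winning strategy $\tau$ in the big game. We may assume that $\sigma$ plays nonempty sets. Fixing an enumeration of each such set, we view a move of $\sigma$ as an ordinal together with a function from $\theta$ to $M_0\cup M_1$.

Let $g$ be a partial isomorphism. By induction on the length we define which $u\in U$ are \emph{$g$-playable}. To each such $u$ we attach a run of $|u|$ rounds of the small game in which Adam follows $\sigma$, and we let $(\beta_u,b_u)$ be the next move of $\sigma$. This move exists because $\sigma$ is winning. The empty sequence is $g$-playable, with the empty run. Suppose $v=(d_0,\dots,d_k)$ and $v\rest k$ is $g$-playable. Let
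\[
X_v=\{b_{v\rest j}(\xi):(j,\xi)\in\Due(v)\}.
\]
We declare $v$ to be $g$-playable if $X_v\subseteq\fld(g)$. In that case we extend the run attached to $v\rest k$ by the move of $\sigma$ and the following reply. Eve's partial isomorphism $g_v$ consists of the pairs in $g$ which have a coordinate in $X_v$. Her set is $\fld(g_v)\cup\bigcup_{j\le k}\ran(b_{v\rest j})$. The elements of $\fld(g_v)$ get height $0$, and any other element $a$ of this set gets height
\[
\min\{d_j(\xi)-(k-j): j\le k,\ b_{v\rest j}(\xi)=a\}.
\]
This is a positive integer because $a\notin X_v$. The sets $X_v$ increase along $v$, and the displayed heights drop by at least one in each round. So the reply is legal.

Observe that if $g\subseteq g'$ and $u$ is $g$-playable, then $u$ is $g'$-playable, with the same run. Indeed, a pair in $g'$ which has a coordinate in $\fld(g)$ belongs to $g$.

For each $s\in\FS(\Gamma)$ we now define a run of the big game in which Eve follows $\tau$ and Adam's ordinals are the terms of $s$. Let $g_s$ and $h_s$ be the partial isomorphism and the height function at the end of this run. To pass from $s$ to $s^\frown\gamma$, Adam plays $\gamma$ and the set
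\[
\bigcup\{\ran(b_u): u\text{ is $g_s$-playable}\},
\]
which has size at most $\lambda$. We attach to $s^\frown\gamma$ the following record $(r,H,w)$.
\begin{itemize}
\item If $u$ is $g_s$-playable, then $r(u)=\beta_u$ and $H(u,\xi)=h_{s^\frown\gamma}(b_u(\xi))$. Otherwise $r(u)=*$ and $H(u,\xi)=0$.
\item If $u$ is $g_s$-playable and $v=u^\frown d$ is not, then $w(v)$ is a pair $(j,\xi)\in\Due(v)$ with $b_{v\rest j}(\xi)\notin\fld(g_s)$. The other values of $w$ are arbitrary.
\end{itemize}

Consider the records attached to the nonempty initial segments of an element of $\FS(\Gamma)$. They satisfy (T1) by the rules of the small game. They satisfy (T2) by the observation above and the rules of the big game. For (T3), let the $n$-th record be attached to $s$ and the next one to $s^\frown\gamma$. Suppose $u$ is open at $n$ and $v=u^\frown d$ is not open at $n+1$. Then $u$ is $g_s$-playable and $v$ is not, so $w_{n+1}(v)=(j,\xi)\in\Due(v)$ with $b_{v\rest j}(\xi)\notin\fld(g_s)$. Since $v\rest j$ is an initial segment of $u$, it is open at $n$. Therefore
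\[
H_n(v\rest j,\xi)=h_s(b_{v\rest j}(\xi))>0.
\]

We have obtained a map from $\FS(\Gamma)$ to $T$ which preserves proper extension. Hence $\Gamma\le\rk(T)$, contrary to the choice of $\Gamma$.
\end{proof}

Theorem~\ref{main} implies the Main Theorem of \cite{VV}. For limit $\beta$ it suffices to treat each $\beta'<\beta$. If $\alpha<(2^\theta)^+$, our clock for $\beta'$ is below the $(\beta'+1)$-st iterate used there. We also obtain the following, which was proved in \cite[Proposition 3.10]{VV} with width $2^\theta$ and for $\alpha<(2^\theta)^+$.

\begin{corollary}
For every $\alpha$, if Eve wins $\DG_{\w(\theta),\alpha}(\M_0,\M_1)$ then she wins $\DG_{\theta,\omega}(\M_0,\M_1)$.\qed
\end{corollary}

\section{Examples}

All our lower bounds come from one construction. We first reduce the problem to a game in which Eve solves linear equations over the two-element field.

\subsection{Systems of equations}

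A \emph{system} consists of a graph with vertex set $Q$, together with a family $G_q$ of sets of edges at $q$, for each $q\in Q$. We require $G_q$ to be a group under symmetric difference. We identify sets of edges with their characteristic functions, and we add modulo $2$.

Let $b$ be a set of edges. In the \emph{solution game} $\SG^\beta_{\theta,\alpha}(b)$, Adam plays decreasing ordinals below $\beta$ and sets of at most $\theta$ vertices. Eve assigns heights below $\alpha$ to the vertices played so far, under the same rule as before. When a vertex $q$ reaches height $0$ she must give it a permanent \emph{value} $a_q\in G_q$. For every edge $e=\{q,q'\}$ whose ends both have values, she must satisfy the equation
\[
a_q(e)+a_{q'}(e)=b(e).
\]
The infinite game $\SG_{\theta,\alpha}(b)$ is defined in the same way, without the ordinals. Adam can make steps in these games just as in Section 2.

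We turn the system into a structure $\M_b$ with universe $\{(q,x):q\in Q,\ x\in G_q\}$. A binary relation $R$ holds between $(q,x)$ and $(q',x')$ if $e=\{q,q'\}$ is an edge and $x(e)+x'(e)=b(e)$. Fix a set $J$ and distinct subsets $J_q\subseteq J$, for $q\in Q$. For each $j\in J$ there is a unary predicate $P_j$, which holds of $(q,x)$ if $j\in J_q$. If $|Q|\le2^\theta$, the vocabulary can be taken to have size $\theta$.

\begin{lemma}\label{transfer}
\begin{enumerate}
\item If Eve wins $\SG^\beta_{\theta,\alpha}(b)$, then $E^\beta_{\theta,\alpha}(\M_\emptyset,\M_b)$. The same holds for the infinite games.
\item If $\beta\ge\alpha\cdot\omega$ and $\M_\emptyset\equiv^\beta_{\theta,\alpha}\M_b$, then Eve wins $\SG^\beta_{\theta,\alpha}(b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) When Adam plays $(q,x)$, Eve plays $q$ in the solution game and copies its height. Once $q$ has a value, she matches $(q,x)$ with the element $(q,x+a_q)$ of the other structure. The equations say exactly that this preserves $R$ and its negation.

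(2) For a structure $\N$ in our vocabulary, let $N_q$ be the set of elements which satisfy $P_j$ exactly for $j\in J_q$. Let $\rho(x,x')$ be $0$ if $R(x,x')$ holds, and $1$ otherwise. Call $\N$ \emph{affine} if $R$ is symmetric, each $N_q$ is nonempty, and for all $q$ and $x,y\in N_q$ there is $a\in G_q$ such that
\[
\rho(x,x')+\rho(y,x')=a(e)\qquad\text{for all edges $e=\{q,q'\}$ and all $x'\in N_{q'}$.}
\]
This is an $\LL_{\infty,\omega}$-sentence of quantifier rank $3$, and it holds in $\M_\emptyset$.

Suppose $\N$ is affine and we have chosen base points $o_q\in N_q$. For $x\in N_q$ let $\pi(x)\in G_q$ be a witness for the pair $x,o_q$. For an edge $e=\{q,q'\}$ let $b_\N(e)=\rho(o_q,o_{q'})$. Applying the definition twice, we get
\begin{equation}\label{eq:affine}
\rho(x,x')=\pi(x)(e)+\pi(x')(e)+b_\N(e)\qquad(x\in N_q,\ x'\in N_{q'}).
\end{equation}

Now let $\M_\emptyset=\N_0,\N_1,\dots,\N_k=\M_b$ be such that $E^\beta_{\theta,\alpha}(\N_l,\N_{l+1})$ for all $l<k$. Since $\beta\ge\alpha\cdot\omega$, every $\N_l$ is affine. Choose base points in each of them, taking $(q,\emptyset)$ in the first and the last. Writing $b_l$ for $b_{\N_l}$, we have $b_0=\emptyset$ and $b_k=b$.

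Eve wins $\SG^\beta_{\theta,\alpha}(b_l+b_{l+1})$ as follows. When Adam plays $q$, she plays the base point $o_q$ of $\N_l$ against her winning strategy in $\DG^\beta_{\theta,\alpha}(\N_l,\N_{l+1})$, and she copies its height. When that height is $0$, the point $o_q$ is matched with some $x$ in the set $N_q$ of $\N_{l+1}$, and she lets $a_q=\pi(x)$. The matching preserves $\rho$, so the equations follow from \eqref{eq:affine}.

Finally she runs these $k$ strategies simultaneously. She gives each vertex the maximum of its $k$ heights and, when this is $0$, the sum of its $k$ values. This wins the solution game for $\sum_{l<k}(b_l+b_{l+1})=b$.
\end{proof}

\subsection{The basic system}

Fix an uncountable cardinal $\theta$, a limit ordinal $\alpha<\theta^+$, and a cardinal $\Lambda$ of cofinality greater than $\theta$. We define a system $\mathcal S(\theta,\alpha,\Lambda)$ whose vertices are \emph{points}, \emph{nodes} and \emph{questions}. The points are the elements of $\omega\times\theta$. Each node $i$ carries a set $Z_i$ of points and a \emph{level} $\ell(i)$, which is $0$ or a limit ordinal. We start from a node called the \emph{root}, which carries all the points and has level $\alpha$. We then proceed as follows.
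\begin{itemize}
\item If $\ell(i)>0$, the children of $i$ are the questions $(i,c)$, for $c:Z_i\to\ell(i)$. We call them \emph{partitions}. The children of $(i,c)$ are the nodes $i'=(i,c,k)$, for $k<\ell(i)$. Here $Z_{i'}=c^{-1}(k)$, and $\ell(i')$ is determined by $\ell(i')\le k<\ell(i')+\omega$. Note that $\ell(i')+\omega\le\ell(i)$.
\item If $\ell(i)=0$, the children of $i$ are the questions $(i,\zeta)$, for $\zeta<\Lambda$. We call them \emph{tests}. The children of a test $(i,\zeta)$ are the points in $Z_i$.
\end{itemize}
Each vertex is joined by an edge to each of its children. There are $\max(2^\theta,\Lambda)$ vertices. The groups $G_q$ are as follows.
\begin{itemize}
\item The root has only the value $\emptyset$.
\item Any other node has two values, $\emptyset$ and the \emph{full} value, consisting of all edges at that node.
\item The values of a question are the finite sets of edges at it of even size.
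\item The values of a point are the sets of fewer than $\Lambda$ edges at it.
\end{itemize}
From now on $b$ is the set of edges at the root.

One may think of a solution as a flow starting at the root. It passes from a node to all its children, and from a question to an odd number of its children. A node $i$ of level $0$ which receives the flow sends out more than the points of $Z_i$ can absorb. Eve can conceal this only while some point of $Z_i$ has no value. This is a linear version of the trees with a missing branch in \cite[\S4.6]{VV}.

\begin{proposition}\label{adam}
In $\mathcal S(\theta,\alpha,\Lambda)$, Adam wins $\SG^{\alpha^3}_{\theta,\alpha}(b)$. Consequently $\M_\emptyset\not\equiv^{\alpha^3}_{\theta,\alpha}\M_b$.
\end{proposition}

\begin{proof}
Call a node \emph{live} if it has a value and either it is the root or its value is full. Suppose $i$ is live and Adam forces a child $q$ of $i$. The equation puts the edge $\{i,q\}$ into $a_q$. Since $a_q$ has even size, it also contains an edge from $q$ to a child of $q$.

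Adam starts by playing all the points, with the ordinal $\alpha\cdot(\alpha+\omega+2)<\alpha^3$. He then forces the root. From then on he maintains a live node $i$ such that the rank is at least $\alpha\cdot(\ell(i)+\omega)$, and all points of $Z_i$ have height less than $\max(\ell(i),1)$.

Suppose $\ell(i)>0$, and let $c$ be the current height function on $Z_i$. Adam forces $(i,c)$, whose value contains an edge to some $i'=(i,c,k)$. He forces $i'$, which must then be live. If $k=\ell(i')+n$, he waits for $n+1$ rounds. After that all points of $Z_{i'}$ have height less than $\max(\ell(i'),1)$. These are three steps, so he can keep the rank at least $\alpha\cdot\ell(i)\ge\alpha\cdot(\ell(i')+\omega)$. He replaces $i$ by $i'$.

The levels decrease, so he eventually reaches a node $i$ of level $0$. All points of $Z_i$ now have values. Since $\cof(\Lambda)>\theta$, the union of these values has size less than $\Lambda$. So there is a test $q=(i,\zeta)$ none of whose edges belongs to this union. Adam forces $q$. Its value must contain an edge $\{q,z\}$ with $z\in Z_i$. This edge is not in $a_z$, so Eve cannot satisfy its equation. The last assertion follows from Lemma~\ref{transfer}(2).
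\end{proof}

Eve's strategies share a common scheme. Let the width be $\lambda$, where $\theta\le\lambda<\Lambda$. She pretends that Adam plays all the points in round $0$, and that with every node or question he plays its finitely many ancestors. In each round she first fixes the heights of the points. She then \emph{settles} some nodes and questions, that is, gives them height $0$ and a value. She never settles a vertex before its parent. The values are chosen as follows.
\begin{itemize}
\item The root is \emph{active}, and it is settled in round $0$.
\item To settle a question with an active parent, she chooses one of its children as its \emph{answer}. The value consists of the two edges to the parent and to the answer.
\item A node which is the answer to its parent is also called \emph{active}. When settled, it gets the full value.
\item All other nodes and questions get the value $\emptyset$.
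\item When a point $z$ reaches height $0$, its value is the set of edges joining it to the tests already answered by $z$. There are at most $\lambda<\Lambda$ of these.
\end{itemize}
All the equations hold, provided that she answers each test by a point which still has positive height. She can do so as long as she ensures the following.
\begin{enumerate}
\item[$(\dagger)$] If $i$ is an active node of level $0$, then in every round $Z_i$ contains a point of positive height.
\end{enumerate}

\subsection{The width}

In this subsection and the next we use $\mathcal S(\theta,\omega,\Lambda)$. The partitions are now just the functions $c:\omega\times\theta\to\omega$, and their children have level $0$. We write $c_m(\xi)=c(m,\xi)$.

In round $m$ Eve will choose a function $d_m:\theta\to\omega$. In round $n$ she gives the point $(m,\xi)$ the height
\[
\begin{cases}
\omega+(m-n)&\text{if }n<m,\\
\max\{d_m(\xi)-(n-m),\,0\}&\text{if }n\ge m.
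\end{cases}
\]
These heights are below $\omega\cdot2$. We say that $c$ is \emph{beaten} in round $n$ if $d_m\not\preceq c_m$ for some $m\le n$. In that case there is $k$ such that $d_m$ is unbounded on $c_m^{-1}(k)$. If Eve answers $c$ by the node carrying $c^{-1}(k)$, then $(\dagger)$ holds for this node forever. So once $c$ is beaten, she can settle $c$ and all the nodes and questions below it as soon as they are played. Until then she gives them all the same height as $c$.

Thus Eve has only two tasks. She must choose the functions $d_m$, and she must assign decreasing positive heights to the partitions which have been played but are not yet beaten.

\begin{theorem}\label{width}
Let $\theta$ be uncountable. There are structures $\M$ and $\N$ in a vocabulary of size $\theta$ such that Eve wins $\DG_{\lambda,\omega\cdot2}(\M,\N)$ for every $\lambda<\w(\theta)$, but $\M\not\equiv^{\omega^3}_{\theta,\omega}\N$.
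\end{theorem}

\begin{proof}
Let $\Lambda=2^\theta$, and take $\M=\M_\emptyset$ and $\N=\M_b$. By Proposition~\ref{adam} and Lemma~\ref{transfer}(1), it suffices to show that Eve wins $\SG_{\lambda,\omega\cdot2}(b)$ when $\theta\le\lambda<\w(\theta)$. Note that $\lambda<\Lambda$. By round $m$ at most $\lambda$ partitions $c$ have been played, so the corresponding functions $c_m$ do not form a cofinal family. Eve chooses $d_m$ such that $d_m\not\preceq c_m$ for all of them. Thus every partition is beaten as soon as it is played.
\end{proof}

So $\w(\theta)$ is the least width for which Theorem~\ref{main} holds. By Lemma~\ref{finite}, $\omega\cdot2$ is the first value of $\alpha$ at which a width greater than $\theta$ is needed.

\subsection{The clock}

If the width is large, Adam can play all the partitions at once. Eve then has to make use of his ordinals. We write $\gamma_n$ for the ordinal that he plays in round $n$.

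\begin{theorem}\label{clock}
Suppose $\theta^{\aleph_0}=\theta$, and let $\Gamma=(2^\theta)^+$. For every $\lambda$ there are structures $\M$ and $\N$ such that Eve wins $\DG^{\Gamma}_{\lambda,\omega\cdot2}(\M,\N)$, but $\M\not\equiv^{\omega^3}_{\theta,\omega}\N$.
\end{theorem}

\begin{proof}
We may assume $\lambda\ge\theta$. Let $\Lambda=\lambda^+$. Again it suffices to win the solution game. Let $(h_j)_{j<2^\theta}$ be as in Lemma~\ref{w}(2). After seeing $\gamma_0$, Eve fixes an injection $e:\gamma_0+1\to2^\theta$. In round $m$ she lets $d_m=h_{e(\gamma_m)}$.

For each partition $c$ and each $m$, the set
\[
F_m(c)=\{\gamma\le\gamma_0: h_{e(\gamma)}\preceq c_m\}
\]
is finite. The decreasing sequences whose $m$-th term lies in $F_m(c)$, for each $m$, form a finitely branching tree with no infinite branch. By K\"onig's lemma their lengths are bounded by an integer $N(c)$. If $c$ is not beaten in round $n$, then $(\gamma_0,\dots,\gamma_n)$ belongs to this tree, so $n<N(c)$. Eve gives $c$ the height $N(c)-n$.
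\end{proof}

Suppose, for instance, that $\theta^{\aleph_0}=\theta$ and $2^{2^\theta}=(2^\theta)^+$. Then the cardinal $(2^{2^\theta})^+$ supplied by Theorem~\ref{main} is the least cardinal clock, already for $\alpha=\omega\cdot2$ and $\beta=\omega^3$. Under GCH we can treat parameters of any size. The lower bound uses eventually decreasing functions, as in the ranks of Galvin and Hajnal \cite{GH}.

\begin{theorem}\label{gch}
Assume GCH. Let $\theta$ be uncountable, and let $\lambda$ and $\nu$ be cardinals greater than $\theta$. The least cardinal $\Gamma$ such that $E^\Gamma_{\lambda,\alpha}$ implies $E^\beta_{\theta,\omega}$ for all $\alpha,\beta<\nu^+$ is
\[
\Gamma=\begin{cases}\nu^{++}&\text{if }\ \omega<\cof(\nu)\le\theta^+,\\ \nu^+&\text{otherwise.}\end{cases}
\]
\end{theorem}

\begin{proof}
We have $\w(\theta)=\theta^+$. Also $\nu^{\theta^+}\le\nu^+$, and $\nu^{\theta^+}=\nu$ if $\cof(\nu)>\theta^+$. If $\cof(\nu)=\omega$, then Lemma~\ref{codings}(3) applies. So the stated clock suffices by Theorem~\ref{main}.

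For the lower bounds let $\alpha=\nu$ and $\beta=\omega^3$. We use the structures $\M_\emptyset$ and $\M_b$ of $\mathcal S(\theta,\omega,\lambda^+)$, for which $E^\beta_{\theta,\omega}$ fails by Proposition~\ref{adam}. With clock $\nu$, Eve wins the game of width $\lambda$ by giving every element height $1+\gamma_n$ in round $n$. It remains to show that she wins $\SG^{\nu^+}_{\lambda,\nu}(b)$ when $\mu=\cof(\nu)$ satisfies $\omega<\mu\le\theta^+$.

First, there are $h_j:\theta\to\omega$, for $j<\mu$, such that $\{j:h_j\preceq d\}$ is bounded in $\mu$ for every $d$. If $\mu=\theta^+$, enumerate ${}^\theta\omega$ in order type $\theta^+$. By Lemma~\ref{w}(1) we can choose $h_j$ which is not $\preceq$ any of the first $j$ functions. If $\mu\le\theta$, then $\mu^{\aleph_0}=\mu$. We take $\mu$ of the functions on $\mu$ given by Lemma~\ref{w}(2), and extend them to $\theta$ by $0$.

Second, there are $f_\gamma:\mu\to\nu$, for $\gamma<\nu^+$, such that $\gamma'<\gamma$ implies $f_{\gamma'}(j)<f_\gamma(j)$ for all large $j<\mu$. They are obtained by the usual diagonalization. This takes place in ${}^\mu\mu$ if $\nu$ is regular, and otherwise in $\prod_{j<\mu}\nu_j^+$, for cardinals $\nu_j$ increasing to $\nu$.

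Eve lets $j_0=0$. In round $n>0$ she picks $j_n<\mu$ such that $f_{\gamma_n}(j)<f_{\gamma_{n-1}}(j)$ for all $j\ge j_n$. In every round she lets $d_n=h_{j_n}$. Since $\mu$ is regular and uncountable, for each partition $c$ there is $j(c)<\mu$ such that $h_j\not\preceq c_m$ for all $j\ge j(c)$ and all $m$. If $c$ is not beaten in round $n$, she gives it the height $1+f_{\gamma_n}(j(c))$. In that case $j_n<j(c)$, so for $n>0$ this height is smaller than the preceding one.
\end{proof}

\subsection{Larger heights}

We now use the higher levels of the system.

\begin{theorem}\label{heights}
Let $\alpha<\cof(\theta)$ be a limit ordinal. There are structures $\M$ and $\N$ in a vocabulary of size $\theta$ such that Eve wins $\DG_{\theta,\alpha+\omega}(\M,\N)$, but $\M\not\equiv^{\alpha^3}_{\theta,\alpha}\N$.
\end{theorem}

\begin{proof}
We use $\mathcal S(\theta,\alpha,2^\theta)$. By Proposition~\ref{adam} and Lemma~\ref{transfer}(1), it suffices to show that Eve wins $\SG_{\theta,\alpha+\omega}(b)$. She settles every node and question as soon as it is played. She maintains the following condition, which implies $(\dagger)$.
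\begin{enumerate}
\item[$(\ddagger)$] For every active node $i$ and every $n<\omega$, there are $\theta$ points of $Z_i$ of height at least $\ell(i)+n$.
\end{enumerate}
In round $0$ she gives the point $(m,\xi)$ height $\alpha+m$. Then $(\ddagger)$ holds for the root.

Suppose she has to answer a partition $(i,c)$, where $i$ is active. There are $\theta$ points of $Z_i$ of height at least $\ell(i)$. Since $\alpha<\cof(\theta)$, some $c^{-1}(k)$ contains $\theta$ of them. She answers by $i'=(i,c,k)$. As $\ell(i')+\omega\le\ell(i)$, condition $(\ddagger)$ holds for $i'$.

It remains to lower the heights of the points at the beginning of a new round. There are at most $\theta$ active nodes. For each active $i$ and each $n$, choose a set $Y_{i,n}\subseteq Z_i$ of $\theta$ points of height greater than $\ell(i)+n$. These sets can be made pairwise disjoint, by picking their points one at a time in a recursion of length $\theta$. Eve gives height $\ell(i)+n$ to the points of $Y_{i,n}$, and height $0$ to all the remaining points. This is legal and preserves $(\ddagger)$.
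\end{proof}

\section{Comparing the logics}

The following theorem replaces the hypothesis $\kappa=\beth_\kappa$ of \cite[Theorem 5.10]{VV} by a necessary and sufficient condition.

\begin{theorem}\label{collapse}
For an uncountable cardinal $\kappa$ the following are equivalent:
\begin{enumerate}
\item $\LL^1_{\kappa,\alpha}\equiv\LL^1_{\kappa,\omega}$, for all $\alpha$ with $\omega\le\alpha<\kappa$.
\item $\LL^1_{\kappa,\omega\cdot2}\equiv\LL^1_{\kappa,\omega}$.
\item $\w(\theta)<\kappa$, for every infinite $\theta<\kappa$.
\end{enumerate}
These conditions hold for $\aleph_1$ and for all strong limit cardinals, and they fail for all other successor cardinals. If $\kappa>2^{\aleph_0}$, they hold if and only if $\kappa$ is a strong limit.
\end{theorem}

\begin{proof}
Clearly (1) implies (2). Suppose (3) fails, say $\theta<\kappa\le\w(\theta)$. Then $\theta$ is uncountable. Let $\M$ and $\N$ be as in Theorem~\ref{width}. The $\equiv^{\omega^3}_{\theta,\omega}$-class of $\M$ is a sentence of $\LL^1_{\kappa,\omega}$ which is true in $\M$ and false in $\N$. On the other hand, $E^\beta_{\lambda,\omega\cdot2}$ holds between $\M$ and $\N$, and hence between their reducts, for all $\beta,\lambda<\kappa$. So no sentence of $\LL^1_{\kappa,\omega\cdot2}$ separates them, and (2) fails.

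Assume (3), and let $\omega\le\alpha<\kappa$. Let $\phi$ be a sentence of $\LL^1_{\kappa,\omega}$, closed under $\equiv^\beta_{\theta,\omega}$, where $\theta,\beta<\kappa$. The cardinals
\[
\lambda=\w(\theta),\qquad\nu=|\alpha+\beta|+\lambda,\qquad\chi=\w(\w(\nu))
\]
are below $\kappa$. By Theorem~\ref{main} and Lemma~\ref{codings}(2), there is $\Gamma<\chi^+\le\kappa$ such that $E^\Gamma_{\lambda,\alpha}$ implies $E^\beta_{\theta,\omega}$. Then $\phi$ is closed under $\equiv^\Gamma_{\lambda,\alpha}$, so it is a sentence of $\LL^1_{\kappa,\alpha}$. This proves (1).

The assertions about $\aleph_1$, strong limits and successors follow from Lemma~\ref{w}(1). Finally, suppose that $\kappa>2^{\aleph_0}$ satisfies (3), and let $\theta<\kappa$ be infinite. Put $\chi=\w(\w(\theta))$. The coding of ${}^\omega\theta$ from Lemma~\ref{codings}(2) uses at most $\chi\cdot2^{\aleph_0}$ codes. The functions with a given code take only finitely many values at each argument, so there are at most $2^{\aleph_0}$ of them. Therefore $\mu=\theta^{\aleph_0}\le\chi\cdot2^{\aleph_0}<\kappa$. Since $\mu^{\aleph_0}=\mu$, Lemma~\ref{w}(2) gives $2^\theta\le2^\mu=\w(\mu)<\kappa$.
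\end{proof}

\begin{corollary}
Suppose $2^{\aleph_0}<\aleph_\omega$ and $\kappa$ is uncountable. The logics $\LL^1_{\kappa,\alpha}$, for $\omega\le\alpha<\kappa$, are all equivalent if and only if $\kappa$ is $\aleph_1$ or a strong limit cardinal.\qed
\end{corollary}

We turn to Problem (6) of \cite{VV}, which asks whether the height parameter gives a proper hierarchy.

\begin{theorem}\label{hierarchy}
Let $\kappa=\theta^+$. Suppose $\omega\le\alpha<\cof(\theta)$ and $\alpha\le\alpha'<\kappa$. Then $\LL^1_{\kappa,\alpha'}\equiv\LL^1_{\kappa,\alpha}$ if and only if $\alpha'<\alpha+\omega$. In particular, if $\theta$ is regular and uncountable, the logics $\LL^1_{\kappa,\alpha}$, for limit $\alpha<\theta$, form a strictly decreasing chain of length $\theta$.
\end{theorem}

\begin{proof}
By Lemma~\ref{finite}, adding an integer to a limit height parameter does not change the logic. This proves one implication, and for the other it allows us to assume that $\alpha$ is a limit. Let $\M$ and $\N$ be as in Theorem~\ref{heights}. Since $\alpha^3<\kappa$, the $\equiv^{\alpha^3}_{\theta,\alpha}$-class of $\M$ is a sentence of $\LL^1_{\kappa,\alpha}$ separating them. If $\alpha'\ge\alpha+\omega$, then Eve wins $\DG_{\theta,\alpha'}(\M,\N)$, so no sentence of $\LL^1_{\kappa,\alpha'}$ separates them.
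\end{proof}

Let $E^\beta_{\theta,<\omega^2}$ be the union of the relations $E^\beta_{\theta,\alpha}$, for $\alpha<\omega^2$. It is an equivalence relation by \cite[Proposition 3.9]{VV}. The second question in Problem (3) of \cite{VV} is whether it is the transitive closure of $E^\beta_{\theta,\omega}$. Theorem~\ref{width}, with $\lambda=\theta$, gives a negative answer.

\begin{corollary}
If $\theta$ is uncountable and $\beta\ge\omega^3$, then $E^\beta_{\theta,\omega\cdot2}$ is not contained in $\equiv^\beta_{\theta,\omega}$.\qed
\end{corollary}

\section{Open problems}

\begin{enumerate}
\item Can a limit cardinal $\kappa$ with $\aleph_1<\kappa\le2^{\aleph_0}$ satisfy condition (3) of Theorem~\ref{collapse}? This would require $\w(\aleph_1)<2^{\aleph_0}$. It is thus related to the problem, studied by Jech and Prikry \cite{JP}, of whether ${}^{\omega_1}\omega$ can have a dominating family of size less than $2^{\aleph_1}$.
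\item What is the least ordinal clock in Theorem~\ref{main}? Without GCH we do not know the least cardinal clock in general.
\item How many distinct logics $\LL^1_{\theta^+,\alpha}$ are there with $\cof(\theta)\le\alpha<\theta^+$?
\item Is $E^\beta_{\theta,\omega}$ transitive? This is the first question in Problem (3) of \cite{VV}. The proof of Lemma~\ref{transfer} shows that the structures $\M_b$ of a single system cannot provide a counterexample when $\beta\ge\omega^2$.
\end{enumerate}

\end{document}
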